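\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Mock Theta Functions as Quantum Invariants inside the Unit Disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct mock theta functions with integer coefficients whose radial limits, taken from inside the unit disc and with nothing subtracted, give the SU(2) Witten--Reshetikhin--Turaev invariant at every level, for every suitably oriented Seifert rational homology sphere $M(p_1,p_2,p_3)$. With mock modular forms of higher depth, the result extends to all positive definite plumbings.
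\end{abstract}

\maketitle

\section{Introduction}

In January 1920 Ramanujan wrote to Hardy about certain $q$-series, which he singled out by their behavior as $q$ approaches a root of unity from inside the unit disc. He named them mock theta functions. Eighty years later Zwegers showed that they become modular of weight $1/2$ after a non-holomorphic correction~\cite{Zw}. The correction is determined by a theta series of weight $3/2$, now called the shadow.

These functions entered topology when Lawrence and Zagier computed the Witten--Reshetikhin--Turaev (WRT) invariant $\tau_N(\cM)$ of the Poincar\'e sphere~\cite{LZ}. Hikami then treated ten Seifert manifolds $M(p_1,p_2,p_3)$, and expressed their invariants as limits of Ramanujan's series and of a few similar ones~\cite{H}. Those limits are taken from \emph{outside} the disc, where the series are false theta functions.

The false theta side is now understood in general. Gukov, Pei, Putrov and Vafa attached series $\widehat Z_b$ to each negative definite plumbed manifold $\cM$, and conjectured that their radial limits give $\tau_N(\cM)$~\cite{GPPV}. Murakami proved the limit formula~\cite{Mu}. Series with the same property, and with integer coefficients up to a power of $2$, are predicted for the reversed manifold $-\cM$. For three singular fibers they are conjectured to be mock theta functions~\cite{3d,CFS,rev}. Mock theta functions with the required shadows have been constructed~\cite{DMZ,LS,Ja}, and computed by resurgence~\cite{Ad}. However, every mock theta function is exponentially large at some roots of unity~\cite{GOR}. The comparison with $\tau_N$ has therefore been made after subtracting a modular form which depends on $N$~\cite{CLR,CFS}, and the conjecture as formulated in Ref.~\cite{GM} asks only for infinitely many $N$.

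Our aim is to show that three requirements can be met at once: mock modularity, integer coefficients, and a true radial limit equal to the WRT invariant at \emph{every} level. We prove this for all Brieskorn spheres (Theorem~\ref{thm:Brieskorn}), and more generally for the reverse of every negative definite plumbed manifold (Theorem~\ref{thm:main}). This covers, in one orientation, every Seifert rational homology sphere over $S^2$. For three singular fibers we obtain ordinary mock theta functions, and in general we obtain mock modular forms of higher depth. For a Brieskorn sphere we also give one mock theta function in $q^{1/2}$ which yields the invariant at all roots of unity.

The article is arranged as follows. In Section~\ref{sec:modular} we construct a quasimodular form which is small at all the cusps $1/N$. In Section~\ref{sec:dual} we use it to attach a dual series to a false theta function of any rank, and we compare the two at roots of unity. Mock modularity is proved in Section~\ref{sec:mock}. Sections~\ref{sec:Brieskorn} and~\ref{sec:plumbed} concern the WRT invariants. In the last section we show that neither the orientation nor the square root of $q$ can be dispensed with.

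Throughout, $\ee(x)=\E^{2\pi\I x}$, $q=\ee(\tau)$, $y=\im\tau>0$, and $D=q\,\dd/\dd q$. Modular forms live on congruence subgroups, and may have poles at the cusps unless they are called holomorphic. The radial limit at $x\in\Q$ is taken along $\tau=x+\I t$, $t\to+0$. We normalize $\tau_N(S^3)=1$, and recall that $\tau_N(-\cM)=\overline{\tau_N(\cM)}$. As in Ref.~\cite{H} we write
\[
\Psi_P^{(a)}(\tau)=\sum_{n\equiv a\ (2P)}n\,q^{\frac{n^2}{4P}},\qquad
\widetilde\Psi_P^{(a)}(\tau)=\sum_{n\equiv a\ (2P)}\sgn(n)\,q^{\frac{n^2}{4P}} .
\]
If $C(n)$ is odd with period $T$, and $B_j$ denotes the Bernoulli polynomial, then~\cite{LZ}
\begin{equation}\label{Bernoulli}
\lim_{t\to+0}\sum_{n\ge1}C(n)\,\E^{-tn^2}=-\sum_{n=1}^{T}C(n)\,B_1(n/T).
\end{equation}
So the radial limit $\widetilde\Psi_P^{(a)}(x)$ exists at every $x\in\Q$.

\section{Quasimodular Form}\label{sec:modular}

Let $E_2=1-24\sum_{n\ge1}nq^n/(1-q^n)$. We call $\cE(\tau)$ a \emph{connection} if $\cE-E_2/12$ is a modular form of weight $2$. For $\gamma\in SL_2(\Z)$ put
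\[
\cE_\gamma=\tfrac1{12}E_2+\bigl(\cE-\tfrac1{12}E_2\bigr)\big|_2\gamma .
\]
The point $x=\gamma\infty$ is \emph{good} for $\cE$ if $\cE_\gamma=O(|q|^{1/4})$ as $y\to\infty$.

If $f$ is a modular form of weight $k\ne0$ without zeros on $\mathbb H$, then $\cE[f]=Df/(kf)$ is a connection, and $\cE[f]_\gamma=\cE[f|_k\gamma]$. This follows from the covariance of the Serre derivative. Each $\cE[f]_\gamma$ is bounded as $y\to\infty$.

\begin{prop}\label{prop:E}
\textup{(i)} There is a connection $\cE\in q\,\Z[[q]]$ for which $1/N$ is good for every $N\ge1$.

\textup{(ii)} There is a connection $\cE^\sharp\in q^{1/2}\,\Z[[q^{1/2}]]$ for which every reduced fraction with odd numerator is good.
\end{prop}

\begin{proof}
We solve (i) twice, with denominators $25$ and $8$, and combine the solutions. The poles are put at the cusps $2/5$ of $\Gamma_1(5)$ and $3/8$ of $\Gamma_1(8)$, which are equivalent to no point $1/N$.

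\emph{Level $5$.} We use the following classical facts~\cite{Be,Za}. Put
\[
u=q\prod_{n\ge1}(1-q^n)^{5(\frac n5)},\qquad
f=\sum_{n\ge k\ge0}\binom nk^2\binom{n+k}{k}u^n,\qquad g(u)=u(1-11u-u^2).
\]
Then $u$ is a Hauptmodul for $\Gamma_1(5)$, and $f$ has weight $1$ on this group. The two cusps with denominator prime to $5$ have width $5$, and there $u$ is a root of $1-11u-u^2$. With $'=\dd/\dd u$ we have
\begin{equation}\label{Apery}
Du=f^2g(u),\qquad (gf')'=(u+3)f .
\end{equation}
The second equation is also solved by $\tau f$, and the first shows that $f$ has no zeros on $\mathbb H$. Define
\[
\cE_5=\cE[f]+\frac{7u+76}{25}\,Du=\Bigl(\frac{f'}{f}+\frac{7u+76}{25}\Bigr)Du\ \in\ \tfrac1{25}\,q\,\Z[[q]] .
\]
If $5\mid N$, then $1/N$ is equivalent to $\infty$, and so is good.

Otherwise write $1/N=\gamma\infty$, and replace $u,f$ by $u\circ\gamma,\ f|_1\gamma$. This preserves~\eqref{Apery}. Now $u-u_0$ is a local coordinate of order $q^{1/5}$, where $u_0^2=1-11u_0$. By the first equation, $f$ is a holomorphic non-vanishing function of $u$ near $u_0$. The second gives
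\[
\frac{f'}{f}(u_0)=\frac{u_0+3}{g'(u_0)}=\frac{u_0+3}{11u_0-2}=-\frac{7u_0+76}{25}.
\]
Hence $(\cE_5)_\gamma=O(|q|^{2/5})$, and $1/N$ is good.

\emph{Level $8$.} Let $\theta=\sum_{n\in\Z} q^{n^2}$ and $\theta_-=\sum_{n\in\Z}(-1)^nq^{n^2}$. The quotient $\rho=\theta(2\tau)/\theta(\tau)$ is a modular function on $\Gamma_1(8)$, and $2\rho^2-1=\theta_-^2/\theta^2$. The Hauptmodul $\theta_-^4/\theta^4$ of $\Gamma_0(4)$ omits the value $1$ on $\mathbb H$, so $\rho\ne-1$ there. Define
\[
w=\frac{2\rho^2-1}{2(1+\rho)^2}=\frac{\theta_-(\tau)^2}{2\,(\theta(\tau)+\theta(2\tau))^2},\qquad
\cE_8=(1-w^2)\,\cE[\theta]+w^2\,\cE[\theta_-].
\]
We have $8w\in\Z[[q]]$. Since $\theta_-\equiv\theta\pmod 4$, we also have $\cE[\theta_-]-\cE[\theta]\in8q\,\Z[[q]]$. Therefore $8\,\cE_8\in q\,\Z[[q]]$.

The form $\theta$ vanishes only at cusps with denominator $\equiv2\pmod4$, and $\theta_-$ only at cusps with odd denominator. All cusp widths of $\Gamma_0(4)$ are at most $4$. So $1/N$ is good for $\cE[\theta]$ unless $N\equiv2\pmod 4$, and good for $\cE[\theta_-]$ if $N$ is even. We examine $w$ at the cusp $1/N$.
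\begin{itemize}
\item If $N$ is odd, $\theta_-^4/\theta^4$ has order $q^{1/4}$, so $w^2=O(|q|^{1/4})$.
\item If $N\equiv2\pmod4$, it has order $q^{-1}$, so $1/\rho$ and $1-w^2$ are $O(|q|^{1/4})$.
\item If $N\equiv4\pmod 8$ then $\rho\to0$, and if $8\mid N$ then $\rho\to1$. So $w$ is bounded.
\end{itemize}
In each case $1/N$ is good for $\cE_8$. Thus (i) holds with
\[
\cE=25\,\cE_5-24\,\cE_8=58\,q-622\,q^2+\cdots .
\]

For (ii) take $\cE^\sharp=\cE[\theta_-(\tau/2)]$. It is a connection on $\Gamma^0(2)$, and every fraction with odd numerator is equivalent to $\infty$ under this group.
\end{proof}

\section{The Dual of a False Theta Function}\label{sec:dual}

Fix any connection $\cE$. With $\zeta=\ee(z)$, the Dedekind function $\eta$, and
$\vartheta(z)=q^{1/8}(\zeta^{1/2}-\zeta^{-1/2})\prod_{n\ge1}(1-q^n)(1-q^n\zeta)(1-q^n\zeta^{-1})$, we define
\begin{gather}
A(z)=\frac{\eta^3\,\vartheta(2z)}{\vartheta(z)^2}
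=\frac{\zeta+1}{\zeta-1}\prod_{n\ge1}\frac{(1-q^n)^2(1-q^n\zeta^2)(1-q^n\zeta^{-2})}{(1-q^n\zeta)^2(1-q^n\zeta^{-1})^2},\label{defA}\\
U(z)=\frac{\vartheta(z)^2}{\eta^6}\Bigl(\cE+\sum_{k\in\Z}\frac{q^k\zeta}{(1-q^k\zeta)^2}\Bigr),\qquad
X(z)=-\frac{1}{2\pi\I}\,\frac{\partial_zU(z)}{U(z)} .\label{defU}
\end{gather}
The bracket equals $(2\pi\I)^{-2}\wp(z)+\cE-E_2/12$. So $A$ and $U$ are Jacobi forms of index $1$ and weights $1$ and $0$~\cite{EZ}. For every $\gamma\in SL_2(\Z)$, with lower left entry $c$ and automorphy factor $J$,
\begin{equation}\label{Jacobi}
A(\gamma\tau,z/J)=J\,\ee(cz^2/J)\,A(\tau,z),\qquad
U(\gamma\tau,z/J)=\ee(cz^2/J)\,U_\gamma(\tau,z),
\end{equation}
where $U_\gamma$ is formed with $\cE_\gamma$. The function $A$ is odd, with simple poles on $\Z+\tau\Z$. The function $U$ is even and entire, and $U(0)=1$. Hence $X(0)=0$ and $X(z+k\tau)=X(z)+2k$.

Suppose that $\gamma\infty$ is good. For real $z$ we then have $U_\gamma=1+(\zeta-2+\zeta^{-1})\,\cE_\gamma+O(|q|)$. Reading off the coefficients of $\zeta^0$ and $\zeta^1$ gives the theta decomposition
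\begin{equation}\label{thetadec}
U_\gamma=\bigl(1+O(|q|^{1/4})\bigr)\sum_{n\ \mathrm{even}}q^{n^2/4}\zeta^n+O(1)\sum_{n\ \mathrm{odd}}q^{n^2/4}\zeta^n ,
\end{equation}
in which the two coefficients depend only on $\tau$. This is the reason for the exponent $1/4$.

Let $p\in\Z[x_1,\dots,x_s]$ have degree at most $d$ in each variable. Let $n\in\Z^s$, and let $\ell_\nu$ be finitely many integral linear forms. Define a symmetric matrix $M$ and a polynomial $Q$ by
\begin{equation}\label{admissible}
k^TMk=(d+1)\sum_ik_i^2+\sum_\nu\ell_\nu(k)^2,\qquad Q(k)=k^TMk+n\cdot k .
\end{equation}
Then $\Phi(z)=\prod_iA(z_i)U(z_i)^d\prod_\nu U(\ell_\nu(z))$ is a Jacobi form of weight $s$ and index $M$. In particular it has period $\Z^s$, and
\begin{equation}\label{elliptic}
\Phi(z+k\tau)=q^{-k^TMk}\,\ee(-2k^TMz)\,\Phi(z)\qquad(k\in\Z^s).
\end{equation}
With $\mathbf 1=(1,\dots,1)$ we define a false theta function and its \emph{dual} by
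\begin{gather}
F(\tau)=\sum_{k\in\Z^s}p(2k)\,q^{Q(k)}\prod_i\sgn(k_i+\tfrac12),\label{defF}\\
F^\vee(\tau)=\int_{[0,1]^s-\frac\tau2\mathbf1}p\bigl(X(z_1),\dots,X(z_s)\bigr)\,\Phi(z)\,\ee(-n\cdot z)\,\dd z .\label{defdual}
\end{gather}
The factors $U(z_i)^d$ cancel the denominators of $p(X)$. If $\cE\in\Z[[q]]$, the integrand is therefore $\prod_i(1+2\zeta_i^{-1}+2\zeta_i^{-2}+\cdots)$ times an element of $\Z[\zeta_1^{\pm1},\dots,\zeta_s^{\pm1}][[q]]$, and so $F^\vee\in\Z[[q]]$. In the same way $\cE^\sharp$ gives $F^\vee\in\Z[[q^{1/2}]]$.

\begin{theorem}\label{thm:transfer}
Let $x\in\Q$ be good. There is a formal Laurent series $\sum_jc_j\varepsilon^j$ such that, as $\varepsilon\to+0$,
\[
F(-x+\I\varepsilon^2)\simeq\sum_jc_j\,\varepsilon^j,\qquad
F^\vee(x+\I\varepsilon^2)\simeq\sum_jc_j\,(-\I\varepsilon)^j .
\]
\end{theorem}

\begin{proof}
Let $c\ge1$ be the denominator of $x=\gamma\infty$, put $t=\varepsilon^2$, and write $\tau=x+\I t=\gamma\tau'$. Then $Y=\im\tau'=1/(c^2t)$ and $J=\I/(ct)$. With $w=Jz$, \eqref{Jacobi} becomes
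\[
U(\tau,z)=\E^{-2\pi z^2/t}\,U_\gamma(\tau',w),\qquad A(\tau,z)=J\,\E^{-2\pi z^2/t}A(\tau',w).
\]
We write $o_*$ for any quantity which is uniformly $O(\E^{-\sigma/t})$ for some $\sigma>0$.

\emph{Step 1: estimates.} We work in a strip $|\im z|\le Lt$, with $L$ large and fixed. Put $\mu=\im w/Y=c\re z$. In the strip, $|\E^{-2\pi z^2/t}|$ is comparable to $\E^{-2\pi\mu^2Y}$.

At $(\tau',w)$ the $n$-th term of the sums in~\eqref{thetadec} has modulus $\E^{2\pi Y(\mu^2-(\mu+n/2)^2)}$. Hence $U(z)=O(1)$, and $U(z)=\E^{-2\pi z^2/t}(1+o_*)$ for $|\mu|\le1/8$. Cauchy's estimate on discs of radius $t$ gives $\partial_zU=O(1/t)$, and $X(z)=2z/(\I t)+o_*$ for $|\mu|\le1/9$.

Suppose in addition that $\im z\in t(\Z+\frac12)$. Then $w$ is at distance at least $1/(2c)$ from $\Z+\tau'\Z$. By~\eqref{defA}, $A(\tau',w)$ is bounded for $|\mu|\le1/2$, and equals $-\I\cot(\pi w)(1+o_*)$ for $|\mu|\le1/8$. The function $\E^{-2\pi\mu^2Y}|A(\tau',w)|$ is invariant under the lattice. So $A(\tau,z)=O(t^{-1}\E^{-2\pi Y\|\mu\|^2})$, where $\|\mu\|$ is the distance from $\mu$ to $\Z$.

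\emph{Step 2: localization.} Fix a small $\delta>0$. By Step~1, the integrand of~\eqref{defdual} is $o_*$ unless $\re z$ lies within $\delta$ of one of the points $kx$ modulo $\Z^s$, where $k\in\{0,\dots,c-1\}^s$. Near $kx$ we put
\[
z=k\tau+\I t(\kappa-k),\qquad \kappa=-\tfrac12\mathbf1+\I u,\qquad u\in\R^s,\quad |u|\le\delta/t .
\]
Apply~\eqref{elliptic}, and then Step~1 at the point $\I t(\kappa-k)$. We get $X(z_i)=2\kappa_i+o_*$. The exponential factors combine to $\ee(-xQ(k))\,\E^{2\pi tQ(\kappa)}$, because
\[
Q(k)+(2Mk+n)\cdot(\kappa-k)+(\kappa-k)^TM(\kappa-k)=Q(\kappa).
\]
Since $M$ is positive definite, extending the integral to all $u\in\R^s$ costs only $o_*$. With $\alpha_i=k_i+\frac12$ we obtain
\begin{equation}\label{integral}
F^\vee(x+\I t)=\sum_k\ee(-xQ(k))\int_{\R^s}p(2\kappa)\,\E^{2\pi tQ(\kappa)}\prod_i\frac1c\cot\frac{\pi(\alpha_i-\I u_i)}{c}\,\dd u+o_* .
\end{equation}
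On the other hand,
\begin{equation}\label{sum}
F(-x+\I t)=\sum_k\ee(-xQ(k))\sum_{\kappa\in k+c\Z^s}p(2\kappa)\,\E^{-2\pi tQ(\kappa)}\prod_i\sgn(\kappa_i+\tfrac12).
\end{equation}

\emph{Step 3: comparison.} We use an asymptotic form of the Abel--Plana formula. For $0<\alpha<c$ and a Schwartz function $f$ on $\R$, put
\[
S_\alpha(f)=\sum_{u\in\alpha+c\Z}\sgn(u)f(\varepsilon u),\qquad
I_\alpha(f)=\int_\R\frac1c\cot\frac{\pi(\alpha-\I u)}{c}\,f(\varepsilon u)\,\dd u .
\]
The Euler--Maclaurin formula gives
\begin{equation}\label{EM}
S_\alpha(f)\simeq\frac1{c\,\varepsilon}\int_\R\sgn(u)f(u)\,\dd u+\sum_{j\ge0}b_j\,f^{(j)}(0)\,\varepsilon^j,\qquad
b_j=-\frac{2c^jB_{j+1}(\alpha/c)}{(j+1)!}.
\end{equation}
The kernel of $I_\alpha$ is $(\I/c)\sgn(u)+R(u)$, where
\[
R(u)=\frac{2\I}{c}\sum_{m\ge1}\ee(-m\alpha/c)\,\E^{-2\pi mu/c}\quad(u>0),\qquad R(-u)=\overline{R(u)} .
\]
The function $R$ is bounded and decays exponentially. The Fourier series of the Bernoulli polynomials, Abel summed when $j=0$, gives
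\[
\frac1{j!}\int_\R R(u)\,u^j\,\dd u=2\I c^j\sum_{m\ne0}\frac{\ee(-m\alpha/c)}{(2\pi m)^{j+1}}=(-\I)^jb_j .
\]
By Taylor's theorem, $I_\alpha(f)$ has the expansion~\eqref{EM} with $\varepsilon$ replaced by $-\I\varepsilon$. In both expansions the remainder of order $K$ is bounded by $\varepsilon^K$ times a Schwartz seminorm of $f$. They may therefore be applied to a function on $\R^s$, one variable at a time.

Finally put $G_\varepsilon(u)=p(2u/\varepsilon-\mathbf1)\exp\bigl(-2\pi\varepsilon^2Q(u/\varepsilon-\frac12\mathbf1)\bigr)$. Then $\varepsilon^{\deg p}G_\varepsilon$ is a Schwartz function which depends holomorphically on $\varepsilon\in\mathbb C$. The inner sum of~\eqref{sum} is $(\bigotimes_iS_{\alpha_i})(G_\varepsilon)$, and the integral in~\eqref{integral} is $(\bigotimes_iI_{\alpha_i})(G_{-\I\varepsilon})$. Expanding $G$ in powers of $\varepsilon$ completes the proof.
\end{proof}

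\section{The Mock Theta Functions}\label{sec:mock}

We use the notion of depth due to Zagier and Zwegers (see Ref.~\cite{GMN}). Modular forms have depth $0$. A smooth function $\widehat h$ has depth at most $r$ if it transforms like a modular form, grows at most exponentially at the cusps, and $\partial\widehat h/\partial\bar\tau$ is a finite sum of terms $y^{k-2}\,\overline{g}\,\widehat h'$. Here $g$ is a holomorphic modular form of weight $k$, and $\widehat h'$ has depth at most $r-1$. The limit $h$ of $\widehat h$ as $\bar\tau\to-\I\infty$, with $\tau$ fixed, is a \emph{mock modular form} of depth at most $r$. We call $h$ a \emph{mock theta function} if the weight is $1/2$ and the shadow $2\I\sqrt y\;\overline{\partial\widehat h/\partial\bar\tau}$ is a linear combination of the $\Psi_P^{(a)}$.

For $s=1$ and $p=1$, the next proposition is a case of the theorem of Zwegers~\cite{Zw} and Dabholkar--Murthy--Zagier~\cite{DMZ} on meromorphic Jacobi forms. Multiplying $A$ by a Jacobi form of weight $0$ is also the construction used in umbral moonshine~\cite{CDH}. Our contribution in that case is the choice of $U$.

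\begin{prop}\label{prop:mock}
The series $F^\vee$ is a finite linear combination of functions $q^\alpha h$, where $\alpha\in\Q$ and $h$ is a mock modular form of depth at most $s+\frac12\deg p$.
\end{prop}

\begin{proof}
For $r\in\Z^s$, $j\in\{0,\dots,d\}^s$ and $\lambda\in(\R\setminus\Z)^s$ put
\[
C^j_r(\lambda)=q^{-r^TM^{-1}r/4}\int_{\lambda\tau+[0,1]^s}\prod_i\bigl(X(z_i)-2\lambda_i\bigr)^{j_i}\,\Phi(z)\,\ee(-r\cdot z)\,\dd z .
\]
This is holomorphic in $\tau$, and polynomial in $\lambda$ on each open unit cube. By~\eqref{elliptic}, $C^j_r(\lambda+k)=C^j_{r+2Mk}(\lambda)$. Let $\lambda^r=-M^{-1}r/2$ and $u=\lambda-\lambda^r$, and define
\[
\widehat h^j_r=\int_{\R^s}K(u)\,C^j_r(\lambda)\,\dd\lambda,\qquad K(u)=\det(4yM)^{1/2}\,\E^{-4\pi y\,u^TMu}.
\]

\emph{Modularity.} Let $\Theta_r(z)=\sum_{l\in r+2M\Z^s}q^{l^TM^{-1}l/4}\,\ee(l\cdot z)$. With $z=\lambda\tau+\mu$, unfolding this sum gives
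\[
\widehat h^j_r=\det(4yM)^{1/2}\int_{[0,1]^{2s}}\prod_i\bigl(X(z_i)-2\lambda_i\bigr)^{j_i}\,\Phi(z)\,\overline{\Theta_r(z)}\,\E^{-4\pi y\,\lambda^TM\lambda}\,\dd\lambda\,\dd\mu .
\]
The integral converges absolutely, because the poles are simple. By~\eqref{Jacobi}, $X(z_i)-2\lambda_i$ has weight $1$ and index $0$, while $\Theta_r$ has weight $s/2$ and index $M$. So $\widehat h^j_r$ transforms with weight $s/2+|j|$, and depends only on $r$ modulo $2M\Z^s$. The same formula with $U_\gamma$ shows that it grows at most exponentially at each cusp.

\emph{Depth.} We compute the distributional derivative $\partial_iC^j_r$ with respect to $\lambda_i$. The jump of $C_r^j$ across the wall $\lambda_i=k$ comes from the residue at $z_i=k\tau$. If $j_i>0$, this residue vanishes on the wall, and so
\begin{equation}\label{lower}
\partial_iC^j_r=-2j_i\,C^{j-e_i}_r .
\end{equation}

Let $j_i=0$. Omitting $A(z_i)$ and putting $z_i=0$ turns $\Phi$ into a product of the same kind in $s-1$ variables. We mark the corresponding objects by primes. Put $m_i=1/(M^{-1})_{ii}$, and let $r(k)$ be $r+2kMe_i$ with its $i$-th entry deleted. Completing the square, we find that on the wall $\lambda_i=k$ the jump is $-2q^{-m_iu_i^2}\,C'_{r(k)}(\lambda')$, and that
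$K(u)=(4ym_i)^{1/2}\E^{-4\pi ym_iu_i^2}K'(\lambda'-\lambda'^{\,r(k)})$. For $b=0,1$ it follows that
\begin{equation}\label{wall}
\int u_i^b\,K\,\partial_iC^j_r\,\dd\lambda=-4\sqrt{m_iy}\,\sum_{k\in\Z}(k-\lambda^r_i)^b\;\overline{q^{\,m_i(k-\lambda_i^r)^2}}\;\widehat h'_{r(k)} .
\end{equation}
Here $\widehat h'_{r(k)}$ is periodic in $k$. So the sum is a finite combination of the $\widehat h'$, whose coefficients are conjugates of unary theta series of weight $b+\frac12$.

Since $\partial_yK=(2y)^{-1}\sum_i\partial_i(u_iK)$, integration by parts gives
\begin{equation}\label{dbar}
\frac{\partial\widehat h^j_r}{\partial\bar\tau}=-\frac{\I}{4y}\sum_i\int u_i\,K\,\partial_iC^j_r\,\dd\lambda .
\end{equation}
Terms with $j_i=0$ are given by~\eqref{wall} with $b=1$. In a term with $j_i>0$ we use~\eqref{lower} and $uK=-(8\pi y)^{-1}M^{-1}\nabla K$, and integrate by parts again. The result is a combination of the $y^{-2}\int K\,\partial_lC_r^{j-e_i}\dd\lambda$. Each of these integrals is either a multiple of $\widehat h_r^{j-e_i-e_l}$, or is given by~\eqref{wall} with $b=0$. For $s=0$ we have $\widehat h=1$. By induction, $\widehat h^j_r$ has depth at most $s+|j|/2$.

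\emph{Holomorphic part.} Letting $y\to\infty$ in $K$, we see that $h^j_r$ is a weighted mean of the limits of $C^j_r$ at $\lambda^r$ from the adjacent cubes. Now expand $p(X)$ in~\eqref{defdual} in monomials of the $X(z_i)-2\lambda_i^n$, and move the contour to the cubes adjacent to $\lambda^n$. This expresses $F^\vee$ through the $q^{n^TM^{-1}n/4}h_n^j$ and finitely many residues. Each residue is a power of $q$ times an integral of the same type in fewer variables. Induction on $s$, allowing any cube and any complex polynomial $p$, finishes the proof.
\end{proof}

Now take $s=1$ and $\Phi=A\,U^{P-1}$, and put $H_P^{(a)}=h^0_a$. It depends only on $a$ modulo $2P$. It vanishes for $a=0$, because $\Phi$ is odd. For $0<a<2P$,
\begin{equation}\label{defH}
H_P^{(a)}(\tau)=q^{-\frac{a^2}{4P}}\times\Bigl(\text{coefficient of $\zeta^a$ in $A(z)\,U(z)^{P-1}$ for $1<|\zeta|<|q|^{-1}$}\Bigr).
\end{equation}

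\begin{theorem}\label{thm:H}
The function $H_P^{(a)}$ is a mock theta function with shadow $P^{-1/2}\,\Psi_P^{(a)}$. At every good $x$,
\[
\lim_{t\to+0}H_P^{(a)}(x+\I t)=\widetilde\Psi_P^{(a)}(-x).
\]
For the connection of Proposition~\ref{prop:E}\,\textup{(i)}, $H_P^{(a)}$ lies in $q^{-a^2/4P}\,\Z((q))$, and the limit holds at all $x=1/N$.
\end{theorem}

\begin{proof}
The shadow is given by~\eqref{wall} and~\eqref{dbar}. For $0<a<2P$ take $Q(k)=Pk^2+ak$ and $p=1$. Then $\widetilde\Psi_P^{(a)}=q^{a^2/4P}F$ and $H_P^{(a)}=q^{-a^2/4P}F^\vee$. By~\eqref{Bernoulli}, the series in Theorem~\ref{thm:transfer} has no negative powers, so the two limits agree.
\end{proof}

\section{The Brieskorn Homology Spheres}\label{sec:Brieskorn}

Let $p_1,p_2,p_3\ge2$ be pairwise coprime, and orient $\Sigma=\Sigma(p_1,p_2,p_3)$ as the link of a singularity. With the Dedekind sum $\mathbf s$ and signs $\epsilon_j=\pm1$, put
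\[
P=p_1p_2p_3,\qquad a_\epsilon=P\Bigl(1+\sum_j\frac{\epsilon_j}{p_j}\Bigr),\qquad
\phi=3-\frac1P+12\sum_j\mathbf s(P/p_j,p_j).
\]
Let $\beta=2$ for the Poincar\'e sphere, and $\beta=0$ otherwise. Define
\begin{align*}
Z(\tau)&=q^{\frac12-\frac\phi4}\Bigl(\beta\,q^{\frac1{120}}+\sum_{\epsilon_1\epsilon_2\epsilon_3=-1}\widetilde\Psi_P^{(a_\epsilon)}(\tau)\Bigr),\\
Z^\vee(\tau)&=q^{\frac\phi4-\frac12}\Bigl(\beta\,q^{-\frac1{120}}+\sum_{\epsilon_1\epsilon_2\epsilon_3=-1}H_P^{(a_\epsilon)}(\tau)\Bigr).
\end{align*}
Lawrence and Zagier~\cite{LZ} for the Poincar\'e sphere, and Hikami~\cite{HB} in general, proved that
\begin{equation}\label{HLZ}
Z(1/N)=2\,\bigl(\ee(1/N)-1\bigr)\,\tau_N(\Sigma).
\end{equation}

The number $\frac1{24}\bigl(P\sum_jp_j^{-2}-P-\phi\bigr)$ is the Casson invariant of $\Sigma$~\cite{NW}, and so is an integer. Hence, modulo $1$,
\[
\frac{a_\epsilon^2}{4P}-\frac\phi4\equiv\frac12\Bigl(\prod_j(p_j+1)-1\Bigr)\equiv\frac12 .
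\]
Thus $Z\in\Z((q))$. By~\eqref{Bernoulli}, its limit at a root of unity $\xi$ lies in $\Q(\xi)$, and is compatible with Galois conjugation. Let $\tau_\xi$ denote the WRT invariant at a primitive $N$-th root $\xi$, that is, the conjugate of $\tau_N$ under $\ee(1/N)\mapsto\xi$.

\begin{theorem}\label{thm:Brieskorn}
\textup{(i)} With the connection $\cE$ of Proposition~\ref{prop:E}, we have $Z^\vee\in\Z((q))$, and for every $N\ge2$
\[
\lim_{t\to+0}Z^\vee\Bigl(\frac1N+\I t\Bigr)=2\,\bigl(\E^{-\frac{2\pi\I}N}-1\bigr)\,\tau_N(-\Sigma).
\]

\textup{(ii)} With the connection $\cE^\sharp$, we have $Z^\vee\in\Z((q^{1/2}))$. Every root of unity $\xi\ne1$ can be written as $\ee(x)$, where $x$ has odd numerator, and then
\[
\lim_{t\to+0}Z^\vee(x+\I t)=2\,(\xi^{-1}-1)\,\tau_\xi(-\Sigma).
\]
\end{theorem}

\begin{proof}
Integrality follows from~\eqref{defH} and the congruence above. If $x$ has even numerator, then $x+1$ has odd numerator. At a good point $x$, the limit of $Z^\vee$ is $Z(-x)$ by Theorem~\ref{thm:H}. By Galois conjugation of~\eqref{HLZ}, this equals $2(\xi^{-1}-1)\tau_{\xi^{-1}}(\Sigma)$. Finally $\tau_{\xi^{-1}}(\Sigma)=\tau_\xi(-\Sigma)$.
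\end{proof}

\section{The Seifert and Plumbed Manifolds}\label{sec:plumbed}

Let $\cM$ be plumbed along a tree with vertex set $V$ and negative definite linking matrix $W$. Let $\delta=(\delta_v)$ be the vector of degrees. We call $v$ a node if $\delta_v\ge3$, and we let $s$ be the number of nodes. Every Seifert rational homology sphere over $S^2$ is of this form, with $s\le1$, in one of its orientations~\cite{Ne}.

For $b\in(\delta+2\Z^V)/2W\Z^V$, the series of Ref.~\cite{GPPV} is
\[
\widehat Z_b(\tau)=q^{-(3|V|+\operatorname{tr}W)/4}\sum_{l\in b+2W\Z^V}q^{-l^TW^{-1}l/4}\prod_v f_v(l_v).
\]
Here $f_v(l)$ is the mean of the coefficients of $z^{-l}$ in the expansions of $(z-z^{-1})^{2-\delta_v}$ at $0$ and at $\infty$. If $\delta_v\le2$, then $f_v$ is integer valued with finite support. At a node, for $l\equiv\delta_v\pmod2$,
\begin{equation}\label{fv}
f_v(l)=\frac12\,\sgn(l+\tfrac12)\binom{(l+\delta_v)/2-2}{\delta_v-3},
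\end{equation}
where the binomial coefficient is a polynomial in $l$. All exponents of $\widehat Z_b$ are congruent modulo $1$ to one number $\Delta_b$. Murakami's theorem~\cite[Theorem~1.2]{Mu} states that, for $N\ge2$,
\begin{equation}\label{Murakami}
\tau_N(\cM)=\lim_{t\to+0}\sum_bS_b(N)\,\widehat Z_b\Bigl(\frac1N+\I t\Bigr),
\end{equation}
where
\[
S_b(N)=\frac{1}{4\I\sin(\pi/N)\sqrt{|\det W|}}\sum_{a\in\Z^V/W\Z^V}\ee\bigl(-Na^TW^{-1}a-a^TW^{-1}b\bigr).
\]

\begin{theorem}\label{thm:main}
There are series $\widehat Z_b^\vee\in2^{-s}q^{-\Delta_b}\,\Z((q))$, convergent for $0<|q|<1$, with the following properties.

\textup{(i)} For every $N\ge2$,
\[
\tau_N(-\cM)=\lim_{t\to+0}\sum_b\overline{S_b(N)}\;\widehat Z_b^\vee\Bigl(\frac1N+\I t\Bigr).
\]

\textup{(ii)} Each $\widehat Z_b^\vee$ is a finite linear combination of rational powers of $q$ times mock modular forms of depth at most $\frac12\sum_{\delta_v\ge3}(\delta_v-1)$.

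\textup{(iii)} Suppose that the tree has one node, of degree three, as for a Seifert manifold $M(p_1,p_2,p_3)$. Then there are $\Delta\in\Q$, integers $m\ge1$, $c_\nu$, $n_\nu$, and a finite linear combination $R(\tau)$ of rational powers of $q$, such that
\[
2\widehat Z_b=q^{\Delta}\Bigl(\sum_\nu c_\nu\widetilde\Psi_m^{(n_\nu)}(\tau)+R(\tau)\Bigr),\qquad
2\widehat Z_b^\vee=q^{-\Delta}\Bigl(\sum_\nu c_\nu H_m^{(n_\nu)}(\tau)+R(-\tau)\Bigr).
\]
In this case each $\widehat Z_b^\vee$ separately has a radial limit at every $1/N$.
\end{theorem}

The denominator $2^s$ is already present in $\widehat Z_b$. Part (iii) is the shape predicted in Refs.~\cite{3d,CFS}, and it applies to all the manifolds of Ref.~\cite{H}.

\begin{proof}
Let $L$ be a sufficiently divisible positive integer. In the sum for $\widehat Z_b$, fix the entries $l_v$ with $\delta_v\le2$. At the nodes write $l_v=l_v^0+Lk_v$ with $0\le l_v^0<L$, and fix the $l_v^0$. This cuts the sum into finitely many pieces. We claim that each has the form~\eqref{defF}, up to a constant and a power of $q$.

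If $2\det W$ divides $L$, the condition $l\in b+2W\Z^V$ does not involve $k$, and the linear part of the exponent is integral. We have $\sgn(l_v+\frac12)=\sgn(k_v+\frac12)$. The binomial coefficient in~\eqref{fv} is an integer at $l_v^0$. So it is an integral polynomial in $2k_v$, once $L/2$ is divisible by $2^{\delta_v-3}(\delta_v-3)!$. We take $d=\max(\delta_v-3)$.

The quadratic part of the exponent is $M=L^2M_0$, where $M_0$ is a principal submatrix of $-W^{-1}/4$. Choose $L_0$ such that $L_0^2M_0-(d+1)I$ is positive definite. This rational form is a sum of squares of rational linear forms. If $L/L_0$ is an integer which clears their denominators, then $M$ has the form~\eqref{admissible}. This proves the claim.

Thus $2^s\widehat Z_b=\sum_\nu c_\nu\,q^{\alpha_\nu}F_\nu$, with $c_\nu\in\Z$ and $\alpha_\nu\in\Delta_b+\Z$. Using the connection of Proposition~\ref{prop:E}\,(i), we define
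\[
2^s\widehat Z_b^\vee=\sum_\nu c_\nu\,q^{-\alpha_\nu}F_\nu^\vee .
\]
This has integer coefficients, and (ii) follows from Proposition~\ref{prop:mock}.

The coefficients of $\widehat Z_b$ are real. Conjugating~\eqref{Murakami}, we see that $\sum_b\overline{S_b(N)}\,\widehat Z_b(-1/N+\I\varepsilon^2)$ tends to $\tau_N(-\cM)$. Its asymptotic expansion therefore has no negative powers of $\varepsilon$, and has constant term $\tau_N(-\cM)$. The substitution $\varepsilon\mapsto-\I\varepsilon$ preserves both facts. It turns $q^{\alpha}$ at $-1/N+\I\varepsilon^2$ into $q^{-\alpha}$ at $1/N+\I\varepsilon^2$. By Theorem~\ref{thm:transfer}, it turns the expansion of $F_\nu$ into that of $F_\nu^\vee$. This proves (i).

In (iii) we have $p=1$ and $Q_\nu(k)=mk^2+n_\nu k$, and we choose $\Phi=A\,U^{m-1}$. Put
\[
R_\nu(\tau)=\sum_{k\in\Z}\bigl(\sgn(k+\tfrac12)-\sgn(n_\nu+2mk)\bigr)\,q^{(n_\nu+2mk)^2/4m},
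\]
which is a finite sum. Then $q^{n_\nu^2/4m}F_\nu=\widetilde\Psi_m^{(n_\nu)}+R_\nu(\tau)$. The jumps computed in the proof of Proposition~\ref{prop:mock} give $q^{-n_\nu^2/4m}F_\nu^\vee=H_m^{(n_\nu)}+R_\nu(-\tau)$.

It remains to see that $\Delta=\alpha_\nu-n_\nu^2/4m$ is independent of $\nu$. It is the minimum of the exponent when the entry of $l$ at the node runs over $\R$. This minimum is $-(3|V|+\operatorname{tr}W+l'^TW'^{-1}l')/4$, where the prime deletes the node. The matrix $W'$ has one block for each leg, and on each leg $l'$ has a single non-zero entry $\pm1$. So the minimum does not depend on the signs. The last assertion follows from Theorem~\ref{thm:H}.
\end{proof}

\section{Discussions}

We have seen that the WRT invariants can be reached from inside the unit disc. The results are collected in Table~\ref{table}. The next two propositions show that their restrictions are necessary.

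\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|ccc}
3-manifold & function & variable & roots of unity\\ \hline\hline
$-\Sigma(p_1,p_2,p_3)$ & mock theta & $q^{1/2}$ & all $\xi\neq1$\\
$-M(p_1,p_2,p_3)$ & mock theta & $q$ & all $\E^{2\pi\I/N}$\\
positive definite plumbing & higher depth & $q$ & all $\E^{2\pi\I/N}$\\ \hline
\end{tabular}
\medskip
\caption{Mock modular forms whose radial limits give the WRT invariants.}\label{table}
\end{table}

\begin{prop}
Let $S\subset\Q$, and let $g=\sum_ac_a\Psi_P^{(a)}\ne0$. There is a mock theta function with shadow $P^{-1/2}g$, and with limit $\sum_ac_a\widetilde\Psi_P^{(a)}(-x)$ at every $x\in S$, if and only if $S$ avoids some cusp of some $\Gamma(L)$.
\end{prop}

\begin{proof}
Suppose that $S$ avoids a cusp of $\Gamma(L)$. By the Riemann--Roch theorem, if a pole is allowed there, a form of weight $2$ can have any prescribed initial coefficients at the other cusps. So there is a connection for which all points of $S$ are good, and Theorem~\ref{thm:H} applies. Conversely, a mock theta function with non-zero shadow has a non-zero polar part at some cusp of its group~\cite{GOR}. It is then unbounded at every rational point of that cusp.
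\end{proof}

If the exponents of a series are congruent modulo $1$, the set where it has radial limits is invariant under $x\mapsto x+1$. Such a mock theta function therefore misses some root of unity, and $q^{1/2}$ cannot be replaced by $q$ in Theorem~\ref{thm:Brieskorn}\,(ii).

\begin{prop}
Let $\Sigma$ and $Z$ be as in Section~\ref{sec:Brieskorn}. No function $q^\Delta(h+R)$ has the radial limit $Z(1/N)$ for all $N\ge2$, where $\Delta\in\Q$, $h$ is a mock theta function, and $R$ is a finite linear combination of rational powers of $q$.
\end{prop}

\begin{proof}
Suppose that there is one. Subtract from $h$ the combination of the $H_m^{(a)}$ with the same shadow. The difference is a modular form of weight $1/2$ which is radially bounded at $1/N$, so it tends to $0$ there. Hence
\[
Z(1/N)=\ee(\Delta/N)\,\bigl(\widetilde g(-1/N)+R(1/N)\bigr),
\]
where $\widetilde g$ is a fixed combination of the $\widetilde\Psi_m^{(a)}$.

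Let $N\to\infty$ through the multiples of a suitable integer, and put $\hbar=2\pi\I/N$. Write $\widetilde\Psi_m^{(a)}=\sum_{n\geq1}\psi(n)q^{n^2/4m}$. Then $\widetilde\Psi_m^{(a)}(\pm1/N)$ is asymptotic to a multiple of $\sqrt N$ plus $\sum_kL(-2k,\psi)(\pm\hbar/4m)^k/k!$ \cite{LZ,H}. By the Fourier series of $B_{2k+1}$, the number $(-1)^kL(-2k,\psi)/(2k)!$ is a convergent sum $\sum_{j\ge1}d_j\,(m/\pi j)^{2k}$, with $d_j$ independent of $k$.

So, for any combination, the coefficient of $\hbar^k$ either vanishes for all $k\geq1$, or is asymptotic to $C\,(\mp1)^k\omega^k(2k)!/k!$ with $C\ne0$ and $\omega>0$. This factorial growth is unchanged if we multiply by $\E^{\alpha\hbar}$ or add an entire function. For $Z$ the periodic function is non-zero, so the second case occurs, with alternating signs. For $\widetilde g(-1/N)$ either the first case occurs or the signs do not alternate. This is a contradiction.
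\end{proof}

The series constructed here are not unique, since they depend on the connection and on the forms $\ell_\nu$. We do not claim that they are the half-indices of the physical theory. For $-\Sigma(2,3,7)$, the expected half-index is given by Ramanujan's function $q^{-1/168}\mathcal F_0(q)$~\cite{CFS,GM}. That function has a pole at the cusp $\infty$. It therefore diverges at $1/N$ whenever $N$ is divisible by its level, and cannot satisfy Theorem~\ref{thm:Brieskorn}\,(i). It has the same shadow as $H_{42}^{(1)}-H_{42}^{(13)}-H_{42}^{(29)}+H_{42}^{(41)}$. So the two differ by one modular form with integer coefficients, and this one form removes the singularities of $\mathcal F_0$ at all the points $\E^{2\pi\I/N}$.

\end{document}
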